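\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\gS}{\mathfrak S}
\newcommand{\ga}{\mathfrak a}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\vk}{\varkappa}
\newcommand{\no}{\noindent}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp estimates for the spectrum of multiplicity three
of a third order periodic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\no Keywords: third order operator, periodic coefficients, spectral multiplicity,
sharp estimates

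\begin{abstract}
\no Badanin and Korotyaev showed that the operator $i\pa^3+ip\pa+i\pa p+q$ with
real 1-periodic locally integrable coefficients has spectrum of multiplicity three
only on a bounded set. We find how large this set can be:
1) its measure is at most $\frac{32}{3\sqrt3}|E_0|^{3/2}$, where $E_0$ is the bottom
of the spectrum of the Hill operator $-\pa^2-\frac p2$;
2) its measure is at most $\frac{8\sqrt6}{9}\int_0^1p_+^{3/2}$;
3) both constants are optimal, and a positive bound is attained only by constant
coefficients;
4) the measure vanishes for every $q$ if and only if $E_0\ge0$.
There are no smallness assumptions, and the bounds do not depend on $q$.
\end{abstract}

\section{Introduction and main results}

Let $p,q\in L^1(\T)$, $\T=\R/\Z$, be real. This paper is about the operator
\begin{equation}\label{H}
H=i\pa^3+ip\pa+i\pa p+q
\end{equation}
in $L^2(\R)$, the Lax operator of the ``bad'' Boussinesq equation, see
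\cite{DTT}, \cite{McK}. Put $y^{[2]}=y''+py$. The eigenvalue equation for $H$ reads
\begin{equation}\label{eq}
i(y^{[2]})'+ipy'+qy=\lambda y,
\end{equation}
where $y,y',y^{[2]}$ are locally absolutely continuous. The monodromy matrix
$M(\lambda)$ takes the value of $(y,y',y^{[2]})$ at $t=0$ to its value at $t=1$.
Its eigenvalues $\tau_1,\tau_2,\tau_3$ are the {\it multipliers}. A solution $y\ne0$
with $y(t+1)=\tau y(t)$ is a {\it Floquet solution} with multiplier $\tau$.

Our starting point is the following result of Badanin and Korotyaev
\cite[Proposition 1.1, Theorems 1.2--1.4 of the arXiv version]{BK1}.

\medskip
\no{\it The operator $H$ is self-adjoint on its maximal domain. Its spectrum is
absolutely continuous, equals $\R$, and has multiplicity one or three. The functions
$M$ and $\rho=\prod_{j<l}(\tau_j-\tau_l)^2$ are entire, and the spectrum of
multiplicity three is the bounded set
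\begin{equation}\label{S3}
\gS_3=\{\lambda\in\R:|\tau_1|=|\tau_2|=|\tau_3|=1\}=\{\lambda\in\R:\rho(\lambda)\le0\}.
\end{equation}
For $\lambda\in\R\setminus\gS_3$ the multipliers can be numbered so that
$|\tau_1|=1$, $|\tau_2|\ne1$, $\tau_3=1/\bar\tau_2$.}
\medskip

The same authors determined the Lebesgue measure $|\gS_3|$ asymptotically for small
coefficients \cite{BK2}, \cite{BK3}. If $p,q$ have mean zero and are replaced by
$\varepsilon p,\varepsilon q$, then
\begin{equation}\label{small}
|\gS_3|=4h_0^{3/2}\varepsilon^3+O(\varepsilon^4)\quad\text{as }\varepsilon\to+0,
\qquad
h_0=\frac13\sum_{n\ne0}\Bigl(\frac{|\hat p_n|^2}{(2\pi n)^2}
-\frac{3|\hat q_n|^2}{(2\pi n)^4}\Bigr),
\end{equation}
provided $h_0>0$. If $h_0<0$, then $\gS_3$ is empty for small $\varepsilon$. Here
$\hat p_n,\hat q_n$ are the Fourier coefficients. A description of the spectral
multiplicity by the trace of the monodromy matrix, for third order Hamiltonian
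problems, is given by Bronski, Hur and Marangell \cite{BHM}. We know of no
published estimate of $|\gS_3|$ for coefficients of arbitrary size.

For Jacobi matrices the corresponding question has a classical answer. The
spectrum of a periodic discrete Schr\"odinger operator has measure at most $4$,
whatever the potential, with equality only for a constant potential; see
Deift and Simon \cite{DS}, Korotyaev and Krasovsky \cite{KK}, Shamis and Sodin
\cite{SS}. We prove estimates of this kind for $\gS_3$, with $q$ in the role of the
potential.

The model case is that of constants $p>0$ and $q$. Then $H$ has the symbol
$\xi^3-2p\xi+q$, and
\begin{equation}\label{const}
\gS_3=[q-2a^3,q+2a^3],\qquad a=(2p/3)^{1/2}.
\end{equation}
In the general case we compare $H$ with the Hill operator
\begin{equation}\label{L}
L=-\pa^2-\frac p2,\qquad E_0=\inf\sigma(L).
\end{equation}
This choice is suggested by the classical fact that products of solutions of $Ly=0$
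solve \eqref{eq} with $q=\lambda$. We write $x_\pm=\max\{\pm x,0\}$.

\begin{theorem}\label{T1}
For all real $p,q\in L^1(\T)$,
\begin{equation}\label{main1}
|\gS_3|\le4\Bigl(\frac43(E_0)_-\Bigr)^{3/2}=\frac{32}{3\sqrt3}\,(E_0)_-^{3/2}.
\end{equation}
If $E_0<0$, then equality holds if and only if $p$ and $q$ are constant.
\end{theorem}

\no{\bf Remarks.} 1) The estimate is also asymptotically exact for small
nonconstant coefficients. Let $q=0$, and let $p\ne0$ have mean zero. For the
coefficient $\varepsilon p$, second order perturbation theory gives
$-\frac43E_0=h_0\varepsilon^2+O(\varepsilon^3)$. By \eqref{small}, the ratio of the two
sides of \eqref{main1} tends to $1$.

2) Let $N=\int_0^1p_+$. Then $p_+=N+P'$ with a periodic $P$ such that $|P|\le N/2$.
Integration by parts in the form of $L$ gives $E_0\ge-N/2-N^2/16$. Hence
$|\gS_3|\le4(2N/3+N^2/12)^{3/2}$.

\medskip
The second estimate is of Lieb--Thirring type and has the semiclassical constant.

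\begin{theorem}\label{T2}
For all real $p,q\in L^1(\T)$,
\begin{equation}\label{main2}
|\gS_3|\le4\int_0^1\Bigl(\frac{2p_+}3\Bigr)^{3/2}dt
=\frac{8\sqrt6}9\int_0^1p_+^{3/2}\,dt .
\end{equation}
If the right side is positive, then equality holds if and only if $p$ and $q$ are
constant.
\end{theorem}

\no{\bf Remarks.} 1) Neither estimate contains the other. The right side of
\eqref{main1} is always finite, while \eqref{main2} is the better bound for large
multiples of a positive nonconstant continuous function $p$.

2) Integrating \eqref{cur} below over a period, one can bound $|\gS_3|/2\pi$ by the trace
per unit length of $(-3\pa^2-2p)_-$. The sharp Lieb--Thirring inequality of Read and
Schulz \cite{RS} then gives \eqref{main2} with an additional factor $2/\sqrt3$. This
factor cannot be removed from the estimate of the trace, because the optimal constant is
the same for periodic and for decaying potentials \cite{FGL}. Our proof uses
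\eqref{cur} at every point, and does not rely on \cite{RS}.

\medskip
The last theorem shows that the sign of $E_0$ is the exact criterion for the
spectrum to be simple for all $q$.

\begin{theorem}\label{T3}
Let $p\in L^1(\T)$ be real.

i) If $E_0>0$, then $\gS_3=\emptyset$ for every real $q\in L^1(\T)$.

ii) If $E_0=0$, then $\gS_3=\emptyset$ for nonconstant $q$, and $\gS_3=\{q\}$ for
constant $q$.

iii) If $E_0<0$, then $|\gS_3|>0$ for some real $q\in L^1(\T)$.
\end{theorem}

The paper is arranged as follows. In \S2 we select, for almost every
$\lambda\in\gS_3$, the Floquet solution that carries a negative current. The total
density of these solutions satisfies a second order equation from which $q$ is absent.
In \S3 we bound their kinetic energy from below by means of an auxiliary
Sturm--Liouville operator. In \S4 we choose this operator by solving an obstacle
problem, and prove Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in \S5.

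Several tools are borrowed. The sign of the current is the Krein signature of a
multiplier, see \cite{YS}. Orthogonality is used as in the Berezin--Li--Yau inequality
\cite{LY}. Dividing an orthogonal family by the square root of its density goes back
to \cite{HH} and \cite{BL}. The use of the quasimomentum as a Herglotz function comes
from \cite{MO} and \cite{JM}.

\section{Floquet solutions}

From now on an integral without limits is taken over $[0,1]$ with respect to $t$, and
$\|\cdot\|$ is the norm of $L^2(0,1)$. Put
$$
[y,u]=y'\,\overline{u'}-y\,\overline{u^{[2]}}-y^{[2]}\,\overline u .
$$
As a Hermitian form in $(y,y',y^{[2]})\in\C^3$ it has two positive squares and one
negative square. We call $[y,y]$ the {\it current} of $y$. Expanding $(|y|^2)''$, we get
\begin{equation}\label{cur}
[y,y]=3|y'|^2-(|y|^2)''-2p|y|^2 .
\end{equation}
If $y,u$ solve \eqref{eq} with real parameters $\lambda,\tilde\lambda$, then
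$[y,u]'=i(\lambda-\tilde\lambda)y\bar u$. So on the space of solutions with a fixed real
$\lambda$ the form does not depend on $t$, and it is preserved by the shift $t\mapsto t+1$.
If $y,u$ are Floquet solutions with multipliers $\tau,\tilde\tau$, then
\begin{equation}\label{Lag}
(\tau\overline{\tilde\tau}-1)\,[y,u](0)=i(\lambda-\tilde\lambda)\int y\bar u .
\end{equation}

\begin{lemma}\label{Lsign}
Let $\lambda\in\R$.

i) The point $\lambda$ lies in $\gS_3$ if and only if \eqref{eq} has a Floquet solution $y$
with $|\tau|=1$ and $[y,y]\le0$.

ii) If \eqref{eq} has a Floquet solution with $[y,y]<0$, then $\lambda$ is an interior
point of $\gS_3$.
\end{lemma}

\begin{proof}
i) Let $\lambda\in\gS_3$, and suppose that all Floquet solutions have positive current.
The $[\cdot,\cdot]$-orthogonal complement of one of them is invariant under the shift, so
it contains a second one. In the same way we find a third one, orthogonal to the first
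two. Then the form is positive definite, which is false.

Let $\lambda\notin\gS_3$, and let $y_j$ correspond to $\tau_j$. By \eqref{Lag}, $y_2$ and
$y_3$ have zero current and are orthogonal to $y_1$. The form is nondegenerate, so it is
indefinite on the span of $y_2,y_3$. Hence $[y_1,y_1]>0$.

ii) By \eqref{Lag}, the multiplier $\tau$ of $y$ is unimodular, so $\lambda\in\gS_3$.
Suppose that real points $\lambda_n\notin\gS_3$ tend to $\lambda$. For each $\lambda_n$ take
a Floquet solution $u_n$ with a multiplier $\sigma_n$, $|\sigma_n|\ne1$, and with a unit
vector of initial data. Then $[u_n,u_n]=0$. A subsequence converges to a solution $u\ne0$
of \eqref{eq} with $[u,u]=0$. The form is positive definite on the orthogonal
complement of $y$, so $[u,y]\ne0$. Now \eqref{Lag} for the pair $u_n,y$ gives
$\sigma_n\bar\tau-1=O(\lambda_n-\lambda)$. In particular, $u$ has the multiplier $\tau$.
Write \eqref{Lag} for the pair $u_n,u$, divide by $\lambda_n-\lambda$ and let $n\to\infty$.
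We obtain $\|u\|=0$, a contradiction.
\end{proof}

Until the end of \S4 we assume that $|\gS_3|>0$, and we define $a>0$ by
\begin{equation}\label{a}
|\gS_3|=4a^3 .
\end{equation}
By \eqref{S3}, the set $S=\{\lambda\in\R:\rho(\lambda)<0\}$ is a finite union of bounded open
intervals, and $|S|=4a^3$. For $\lambda\in S$ the multipliers are distinct and unimodular.
By \eqref{Lag} the three Floquet solutions are orthogonal for $[\cdot,\cdot]$, so exactly one
of them has negative current. This solution has no zeros, since $[y,y]=|y'|^2$ at a zero
of $y$. We denote it by $f=f(t,\lambda)$ and normalize it by
$$
[f,f]=-1,\qquad f(0,\lambda)>0 .
$$
Its multiplier is a simple eigenvalue of $M(\lambda)$. Therefore $f$ is continuous in
$\lambda$, and the multiplier equals $e^{ik(\lambda)}$ with a real analytic function $k$ on $S$.

\begin{lemma}\label{Lf}
i) The function $k$ is bounded and $k'=-\|f\|^2$. If $\lambda\ne\tilde\lambda$ and
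$e^{ik(\lambda)}=e^{ik(\tilde\lambda)}$, then $f(\cdot,\lambda)$ and $f(\cdot,\tilde\lambda)$ are
orthogonal in $L^2(0,1)$.

ii) The formulas
\begin{equation}\label{psi}
\psi^4=\frac1{2a}\int_S|f|^2\,d\lambda,\qquad
\omega=\frac1{2a}\int_S\Bigl|\Bigl(\frac f{\psi^2}\Bigr)'\Bigr|^2d\lambda
\end{equation}
define a positive function $\psi\in W^{2,1}(\T)$ and a nonnegative function
$\omega\in C(\T)$. For every real $\chi\in C^1(\T)$,
\begin{equation}\label{split}
\frac1{2a}\int_S\Bigl|\Bigl(\frac{\chi f}{\psi^2}\Bigr)'\Bigr|^2d\lambda
=\chi'^{\,2}+\chi^2\omega .
\end{equation}
Moreover,
\begin{equation}\label{Erm}
4\psi''+2p\psi=2a^2\psi^{-3}+3\omega\psi .
\end{equation}
\end{lemma}

\begin{proof}
i) Apply \eqref{Lag} to $f(\cdot,\lambda)$ and $f(\cdot,\tilde\lambda)$. This gives the
orthogonality and, as $\tilde\lambda\to\lambda$, the formula for $k'$. The function $e^{ik}$ is a
continuous branch of eigenvalues of $M$, so it has one-sided limits at the endpoints of
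$S$. Hence $k$ is bounded.

ii) By i), $\int_S\|f\|^2d\lambda<\infty$. The set $S$ is bounded, so by compactness
$|f|+|f'|\le C\|f\|$ with $C$ independent of $t$ and $\lambda$. Together with \eqref{cur} this
justifies two differentiations of the first integral in \eqref{psi}, and gives the stated
regularity. The function $F=f/\psi^2$ satisfies $\int_S|F|^2d\lambda=2a$ for all $t$. Thus
$\int_S\Re(\bar FF')\,d\lambda=0$, which gives \eqref{split}.

Integrate \eqref{cur} with $y=f$ over $S$, divide by $2a$, and use \eqref{split} with
$\chi=\psi^2$. The result is
$$
-2a^2=3(4\psi^2\psi'^{\,2}+\psi^4\omega)-(\psi^4)''-2p\psi^4
=3\psi^4\omega-4\psi^3\psi''-2p\psi^4 ,
$$
which is \eqref{Erm}.
\end{proof}

In the model case \eqref{const} one has $\psi=1$ and $3\omega=a^2$. To extract information
on $p$ from \eqref{Erm} we need lower bounds for weighted integrals of $\omega$ that are
exact in this case.

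\section{The auxiliary operator}

Let $Z,w$ be 1-periodic measurable functions with values between two positive constants.
Consider the Sturm--Liouville operator
$$
A=\frac1w\Bigl(-\pa\frac1Z\pa-Z\Bigr)\quad\text{in }L^2(\R,w\,dt).
$$
Its fiber $A(k)$ acts in $L^2((0,1),w\,dt)$ and is given by the form
$$
\ga[y]=\int\Bigl(\frac{|y'|^2}Z-Z|y|^2\Bigr),\qquad y\in H^1(0,1),\quad y(1)=e^{ik}y(0).
$$
Let $\mu_1(k)\le\mu_2(k)\le\dots$ be the eigenvalues of $A(k)$, and put
$$
\cT=\int_0^{2\pi}\sum_n(\mu_n(k))_-\,dk .
$$
The point of this form of $A$ is that $Ay=0$ has the explicit solutions
$\exp(\pm i\int_0^tZ)$. To estimate $\cT$ we need an elementary inequality.

\begin{lemma}\label{Lker}
For all $s>0$, $s\ne1$,
\begin{equation}\label{ker}
s\log\Bigl|\frac{1+s}{1-s}\Bigr|-2\le\frac5{9(s^2-1)}+\frac{s^2+1}{9(s^2-1)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $s>1$ the two sides equal $\sum_{n\ge1}\frac2{2n+1}s^{-2n}$ and
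$\sum_{n\ge1}\frac{2n+4}9s^{-2n}$, and the inequality holds term by term.

For $s<1$ put $X=(1-s^2)^{-1}$ and $u(X)=s\log\frac{1+s}{1-s}$. The right side of
\eqref{ker} equals $\frac29X^2-\frac23X$. We have
$$
u'(X)=\frac{(1-s^2)^2}{2s}\log\frac{1+s}{1-s}+1-s^2
=(1-s^2)\Bigl(2-\sum_{n\ge1}\frac{2s^{2n}}{4n^2-1}\Bigr).
$$
This is a decreasing function, so $u$ is concave. Its tangent at $X=25/9$, that is, at
$s=4/5$, and the bound $\log3<1.1$ give
$$
u\le\Bigl(\frac{81}{500}\log3+\frac9{25}\Bigr)X+\frac{23}{20}\log3-1
\le\frac59X+\frac3{10}.
$$
Finally,
$\frac29X^2-\frac23X+2-\frac59X-\frac3{10}=\frac29(X-\frac{11}4)^2+\frac7{360}>0$.
\end{proof}

\begin{lemma}\label{Ltr}
If $A\ge-1$, then
\begin{equation}\label{tr}
\cT\le\frac29\int(5Z+w).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\int Z\notin\pi\Z$. Otherwise replace $Z$ by $(1-\varepsilon)Z$, which
increases the form $\ga$, and let $\varepsilon\to0$ at the end.

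We use the following standard facts about the quasimomentum, see \cite[Ch.~1, 2]{BES},
\cite[Ch.~12]{W}, and also \cite{JM}, \cite{MO}.

\medskip
\no{\it There is a function $\vk$, analytic in $\C_+$ and continuous in $\overline{\C_+}$, such
that $\Im\vk\ge0$ and $e^{\pm i\vk(\mu)}$ are the multipliers of the equation $Ay=\mu y$. It is
real on the spectrum of $A$. For real $\mu$,
$$
\Re\vk(\mu)=\frac12\int_0^{2\pi}\#\{n:\mu_n(k)\le\mu\}\,dk,
$$
and $\Re\vk(\mu)/\pi$ is the mean number of zeros per unit length of any nonzero real solution.}
\medskip

In particular, $\Re\vk=0$ on $(-\infty,-1]$ and $\cT=2\int_{-1}^0\Re\vk\,d\mu$. At $\mu=0$ we have
the Floquet solution $y=\exp(i\int_0^tZ)$. Since $\int Z\notin\pi\Z$, the point $0$ is interior
to a band. Counting the zeros of $\Im y$ gives $\vk(0)=\int Z$. The Lagrange identity for two
Floquet solutions gives, as in Lemma \ref{Lf},
$2\vk'(0)\Im(\bar yy'/Z)=\int w|y|^2$, that is, $2\vk'(0)=\int w$.

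Put $\theta(\zeta)=\vk(\zeta^2-1)$ in the first quadrant. Then
\begin{equation}\label{th1}
\theta(1)=\int Z,\qquad\theta'(1)=\int w,\qquad
\cT=2\Re\int_0^12\zeta\,\theta(\zeta)\,d\zeta .
\end{equation}
The function $\theta$ is purely imaginary on the imaginary axis. By the reflection
$\theta(-\bar\zeta)=-\overline{\theta(\zeta)}$ it extends to a Herglotz function in $\C_+$,
continuous up to the real line. Because of this symmetry its Herglotz representation is
$$
\theta(\zeta)=c\,\zeta+\int_0^\infty\frac{\zeta\,d\sigma(s)}{s^2-\zeta^2},\qquad
c\ge0,\quad d\sigma=\frac2\pi\Im\theta(s)\,ds,\quad\int_0^\infty\frac{d\sigma}{1+s^2}<\infty .
$$
The measure $\sigma$ vanishes near $s=1$. Hence
$$
\theta(1)=c+\int_0^\infty\frac{d\sigma}{s^2-1},\qquad
\theta'(1)=c+\int_0^\infty\frac{s^2+1}{(s^2-1)^2}\,d\sigma .
$$
In the last integral of \eqref{th1} replace the segment $[0,1]$ by the upper semicircle with the
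same ends. For $\zeta$ on this path and $s\in\operatorname{supp}\sigma$ we have
$|\zeta^2/(s^2-\zeta^2)|\le C/(1+s^2)$. Fubini's theorem and Lemma \ref{Lker} give
$$
\frac\cT2=\frac23c+\int_0^\infty\Bigl(s\log\Bigl|\frac{1+s}{1-s}\Bigr|-2\Bigr)d\sigma
\le\frac59\,\theta(1)+\frac19\,\theta'(1).
$$
By \eqref{th1} this is \eqref{tr}.
\end{proof}

We now use the solutions $f$ as trial functions for $A$.

\begin{lemma}\label{Lorth}
i) If $w\in C^1(\T)$, then
\begin{equation}\label{orth}
\int_S\ga\bigl[f/\sqrt w\,\bigr]\,d\lambda\ge-\cT .
\end{equation}

ii) If $p=3a^2/2$ almost everywhere, with $a$ given by \eqref{a}, then $q$ is constant.
\end{lemma}

\begin{proof}
i) Put $u_\lambda=f/(\sqrt w\,\|f\|)$. For $\kappa\in[0,2\pi)$ let
$S_\kappa=\{\lambda\in S:e^{ik(\lambda)}=e^{i\kappa}\}$. By Lemma \ref{Lf} i), this set is finite. The
functions $u_\lambda$, $\lambda\in S_\kappa$, are orthonormal in $L^2((0,1),w\,dt)$ and lie in the form
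domain of $A(\kappa)$. The variational principle gives
\begin{equation}\label{KF}
\sum_{\lambda\in S_\kappa}\ga[u_\lambda]\ge-\sum_n(\mu_n(\kappa))_- .
\end{equation}
Since $\|f\|^2=|k'|$, the left side of \eqref{orth} is the integral of the left side of
\eqref{KF} over $\kappa\in[0,2\pi)$.

ii) Take $Z=w=a$, so that $A=-a^{-2}\pa^2-1$ and $\cT=4a/3$. Integrating \eqref{cur} over a
period we get $3\int(|f'|^2-a^2|f|^2)=-1$. The left side of \eqref{orth} is therefore
$-|S|/(3a^2)=-4a/3$, and \eqref{KF} is an equality for almost every $\kappa$.

If $0$ is not an eigenvalue of $A(\kappa)$, equality in \eqref{KF} means that the functions
$f(\cdot,\lambda)$, $\lambda\in S_\kappa$, span the negative spectral subspace
$$
\cV_\kappa=\operatorname{span}\{e^{i\xi t}:\xi\in\kappa+2\pi\Z,\ |\xi|<a\}.
$$
Choose such a $\kappa$ with $\cV_\kappa\ne\{0\}$. These functions solve \eqref{eq} and $p$ is
constant, so $q\cV_\kappa\subset\cV_\kappa$. Applying this to the exponential with the largest $\xi$,
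we get $\hat q_n=0$ for $n\ge1$. Since $q$ is real, it is constant.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We choose $Z$ and $w$ together with a positive periodic solution $g$ of $Ag=-g$. The two
theorems correspond to the values $m=0$ and $m=1$ in the following lemma.

\begin{lemma}\label{Lobs}
Let $m\in\{0,1\}$, $\alpha=\psi^{2-m}$ and $g_0>0$. There are a function $g\in C^1(\T)$,
$g\ge g_0$, and a measurable periodic function $b$ with values between two positive constants,
having the following properties. Here $K=\{t:g(t)=g_0\}$ and $\delta=b^{-1}-\psi^4g^m$.

i) Outside $K$ we have $b=\alpha g$. Almost everywhere on $K$ we have $b\le\alpha g$, $g'=0$ and
$\delta=0$.

ii) For every $G\in C^1(0,\infty)$,
\begin{equation}\label{G}
\int b\,G'(g)\,g'^{\,2}=a^2\int gG(g)\,\delta .
\end{equation}

iii) The following estimate holds:
\begin{equation}\label{kin}
\int\frac b{g^m}\Bigl(3\omega+\frac{3m}4\,\frac{g'^{\,2}}{g^2}\Bigr)
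\ge a^2\int\Bigl((3-2g^m)\psi^4+\Bigl(\frac3{g^m}-\frac53\Bigr)\delta\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
i) The functional
$$
\int\Bigl(\frac{\alpha u'^{\,2}}2+\frac{a^2\psi^4}{m+3}\,(2u)^{(m+3)/2}-\frac{a^2u}\alpha\Bigr)
$$
is convex, continuous and coercive on the set $\{u\in H^1(\T):2u\ge g_0^2\}$. Let $u$ be a
minimizer and put $g=\sqrt{2u}$. Then
$$
\nu=-(\alpha u')'-a^2(\alpha^{-1}-\psi^4g^{m+1})
$$
is a nonnegative measure supported on $K$. So $\alpha u'$ has bounded variation and can only jump
downwards. At a point of $K$ the function $u$ has a minimum. Hence the left limit of
$\alpha u'$ there is $\le0$ and the right limit is $\ge0$, so both vanish.

Thus $\alpha u'$ is continuous, vanishes on $K$, and has a bounded derivative outside $K$. It
is therefore Lipschitz, and $(\alpha u')'=0$ almost everywhere on $K$. Now $\nu\ge0$ gives
$\alpha^{-1}\le\psi^4g^{m+1}$ almost everywhere on $K$. Put $b=\alpha g$ outside $K$ and
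$b=\psi^{-4}g^{-m}$ on $K$. This proves i).

ii) The function $bg'=\alpha u'$ is Lipschitz. Almost everywhere, both on $K$ and outside $K$,
\begin{equation}\label{gs}
-(bg')'=a^2g\,\delta .
\end{equation}
Multiply by $G(g)$ and integrate by parts.

iii) Take $Z=a/b$ and $w=a\psi^4g^m$. Then \eqref{gs} says that $Ag=-g$. It follows that
$$
\ga[y]+\int w|y|^2=\int\frac{g^2}Z\,\bigl|(y/g)'\bigr|^2\ge0
$$
on the form domain of each $A(k)$, so $A\ge-1$. We apply Lemmas \ref{Ltr} and \ref{Lorth} i), and
compute the left side of \eqref{orth} by \eqref{psi} and by \eqref{split} with $\chi=g^{-m/2}$.
This gives
$$
2\int\frac1{g^m}\Bigl(\frac ba\Bigl(\omega+\frac m4\,\frac{g'^{\,2}}{g^2}\Bigr)-\frac ab\Bigr)
\ge-\frac{2a}9\int\Bigl(\frac5b+\psi^4g^m\Bigr).
$$
Multiply by $3a/2$ and substitute $b^{-1}=\delta+\psi^4g^m$ in the terms containing $b^{-1}$ to
obtain \eqref{kin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
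We may assume that $|\gS_3|=4a^3>0$, and must show that $-4E_0\ge3a^2$. Apply Lemma \ref{Lobs} with
$m=0$ and $g_0=7/10$, and put
$$
h=\frac{10g-7}3\ge0 .
$$
Subtract \eqref{G} with $G(g)=\frac{10}3-\frac1g$ from \eqref{kin}. Using Lemma \ref{Lobs} i) and
$\omega\ge0$, we get
\begin{equation}\label{k1}
\int\psi^2g\Bigl(3\omega-\frac{g'^{\,2}}{g^2}\Bigr)
\ge\int b\Bigl(3\omega-\frac{g'^{\,2}}{g^2}\Bigr)\ge a^2\int(\psi^4-h\delta).
\end{equation}
Since $h=0$ on $K$, we have $h\delta=h(\psi^{-2}g^{-1}-\psi^4)$ everywhere.

The number $E_0$ is the lowest periodic eigenvalue of $L$. Take the trial function
$\chi=\psi\sqrt g$. Integration by parts and \eqref{Erm} give
\begin{equation}\label{trial}
-4E_0\int\psi^2g\ge\int(2p\chi^2-4\chi'^{\,2})
=\int\psi^2g\Bigl(\frac{2a^2}{\psi^4}+3\omega-\frac{g'^{\,2}}{g^2}\Bigr).
\end{equation}
Combining this with \eqref{k1}, we obtain
\begin{equation}\label{Phi}
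(-4E_0-3a^2)\int\psi^2g\ge a^2\int\Phi,\qquad
\Phi=\frac{2g^2-h}{g\psi^2}+(1+h)\psi^4-3g\psi^2 .
\end{equation}
We show that $\Phi\ge0$. For $g\ge7/10$,
\begin{align*}
(2g^2-h)(1+h)^2-4g^4&=(2g^2-1-h)(h+h^2-2g^2)\\
&=\frac4{27}(g-1)^2(3g-2)(41g-14)\ge0 .
\end{align*}
In particular $2g^2-h>0$. The inequality of arithmetic and geometric means for three terms
yields
$$
\frac{2g^2-h}{g\psi^2}+2\cdot\frac{(1+h)\psi^4}2
\ge3\Bigl(\frac{(2g^2-h)(1+h)^2}{4g}\Bigr)^{1/3}\psi^2\ge3g\psi^2 .
$$
Thus $\Phi\ge0$, with equality only where $g=\psi=1$. Now \eqref{Phi} gives \eqref{main1}.

Suppose that $E_0<0$ and that \eqref{main1} is an equality. Then $g=\psi=1$ everywhere, and
\eqref{trial} is an equality. So $\chi=1$ is a ground state of $L$, and $p=-2E_0=3a^2/2$. By
Lemma \ref{Lorth} ii), $q$ is constant. The converse follows from \eqref{const}.
\end{proof}

The proof of Theorem \ref{T2} requires another elementary inequality.

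\begin{lemma}\label{Lpol}
Let $R(Y)=Y+2Y^4-2Y^7$, $Y>0$.

i) $R(Y)<1.27$.

ii) If $W\ge W_0=61/85$, then
\begin{equation}\label{pol}
R(Y)\le2-Y^5+\frac{61}{24}\Bigl(W+\frac{Y^5}W-1-Y^5\Bigr),
\end{equation}
and the inequality is strict for $Y\ne1$.
\end{lemma}

\begin{proof}
i) At the maximum point $1+8Y^3=14Y^6$. Hence $Y^3=(4+\sqrt{30})/14<0.68$, $Y<0.88$, and
$R=\frac67Y(1+Y^3)<1.27$.

ii) Let $Y\le5/6$. Then $Y^{5/2}<25/36<W_0$, so the right side of \eqref{pol} increases with
$W\ge W_0$. At $W=W_0$ it equals $109/85>1.27$, and i) applies.

Let $Y>5/6$. We have $W+Y^5/W-1-Y^5\ge-(1-Y^{5/2})^2$ and
$$
2-Y^5-R(Y)=(1-Y)^2Q(Y),\qquad Q=2+3Y+4Y^2+5Y^3+4Y^4+2Y^5 .
$$
The trapezoid rule for the convex function $Y^{3/2}$ gives
$|1-Y^{5/2}|\le\frac54|1-Y|(1+Y^{3/2})$. Since $\frac{61}{24}\cdot\frac{25}{16}<4$ and
$2Y^{3/2}\le Y+Y^2$, it follows that
$$
\frac{61}{24}(1-Y^{5/2})^2\le4(1-Y)^2(1+Y+Y^2+Y^3).
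$$
It remains to note that $Q-4(1+Y+Y^2+Y^3)=2Y^5+4Y^4+Y^3-Y-2$ is positive at $Y=5/6$ and increases
for $Y\ge5/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $|\gS_3|=4a^3>0$ and $\int p_+^{3/2}<\infty$. Apply Lemma \ref{Lobs} with $m=1$ and
$g_0=\sqrt{W_0}<0.85$. Subtract \eqref{G} with $G(g)=\frac{65}{24}-\frac3{8g^2}$ from \eqref{kin}. The
terms with $g'$ cancel. Since $b/g\le\psi$, we get
\begin{equation}\label{k2}
3\int\psi\omega\ge a^2\int\psi^4B,\qquad
B=3-2g-\frac{65g^2+40g-81}{24g}\cdot\frac\delta{\psi^4}.
\end{equation}
Put $Y=1/\psi$. On $K$ we have $\delta=0$, so $B=3-2g_0>1.3>R(Y)$. Outside $K$ we have
$\delta\psi^{-4}=Y^5/g-g$, and therefore
$$
B=\frac{65g^2-8g-9}{24}-\frac{65g^2+40g-81}{24g^2}\,Y^5 .
$$
The two coefficients can be written as
\begin{align*}
\frac{65g^2-8g-9}{24}&=2+\frac{61}{24}(g^2-1)+\frac16(g-1)^2,\\
\frac{65g^2+40g-81}{24g^2}&=1+\frac{61}{24}(1-g^{-2})-\frac56(1-g^{-1})^2 .
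\end{align*}
So $B$ is not smaller than the right side of \eqref{pol} with $W=g^2$. Thus, almost everywhere,
\begin{equation}\label{BR}
\psi^4B\ge\psi^4R(1/\psi)=\psi^3+2-2\psi^{-3},
\end{equation}
and the inequality is strict where $\psi\ne1$.

Integrate \eqref{Erm} over a period and use \eqref{k2} and \eqref{BR}:
$$
\int2p\psi=\int(2a^2\psi^{-3}+3\omega\psi)\ge2a^2+a^2\int\psi^3 .
$$
By Young's inequality,
\begin{equation}\label{Young}
2p\psi\le a^2\psi^3+\frac2a\Bigl(\frac{2p_+}3\Bigr)^{3/2},
\end{equation}
with equality only where $2p=3a^2\psi^2$. Hence $a^3\le\int(2p_+/3)^{3/2}$, which is \eqref{main2}.

If \eqref{main2} is an equality with positive right side, then \eqref{BR} and \eqref{Young} are
equalities almost everywhere. So $\psi=1$ and $p=3a^2/2$, and $q$ is constant by Lemma
\ref{Lorth} ii). The converse follows from \eqref{const}.
\end{proof}

\section{Spectrum of multiplicity one}

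Let $\phi\in W^{2,1}(\T)$ be a positive periodic solution of $L\phi=E_0\phi$. Substituting
$y=\phi^2u$ into \eqref{cur} and using $p\phi=-2\phi''-2E_0\phi$, we obtain
\begin{equation}\label{gsr}
[y,y]=\phi^4\bigl(3|u'|^2+4E_0|u|^2\bigr)-\phi^2\bigl(\phi^2(|u|^2)'\bigr)' .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
i), ii) Let $\lambda\in\gS_3$ and let $y=\phi^2u$ be the solution from Lemma \ref{Lsign} i). Its
current is a nonpositive constant, and $|u|^2$ is periodic. Dividing \eqref{gsr} by $\phi^2$ and
integrating, we get
$$
\int\phi^2\bigl(3|u'|^2+4E_0|u|^2\bigr)\le0 .
$$
This is impossible if $E_0>0$. If $E_0=0$, it forces $u$ to be constant, so $\phi^2$ solves
\eqref{eq}.

For $E_0=0$ and $y=\phi^2$ we have $y^{[2]}=2\phi'^{\,2}$ and $(y^{[2]})'+py'=0$. So $\phi^2$ solves
\eqref{eq} if and only if $q=\lambda$ almost everywhere. In that case $\phi^2$ is a periodic solution
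with zero current, and $\lambda\in\gS_3$ by Lemma \ref{Lsign} i).

iii) Choose $c>0$ so small that $-4E_0-c\phi^{-4}>0$ everywhere, and put
$$
v=\Bigl(\frac{-4E_0-c\phi^{-4}}3\Bigr)^{1/2}\in W^{2,1}(\T),\qquad
y=\phi^2u,\qquad u=\exp\Bigl(i\int_0^tv\Bigr).
$$
By \eqref{gsr}, $[y,y]=-c$. The function
$$
y^{[2]}=\bigl(2\phi'^{\,2}-2E_0\phi^2+4iv\phi\phi'+iv'\phi^2-v^2\phi^2\bigr)u
$$
is locally absolutely continuous. Hence
$$
q=-i\,\frac{(y^{[2]})'+py'}y
$$
belongs to $L^1(\T)$. It is real, because
$$
0=[y,y]'=-2\Re\bigl(\bar y\,((y^{[2]})'+py')\bigr)=2|y|^2\Im q .
$$
For this $q$ the function $y$ is a Floquet solution of \eqref{eq} with $\lambda=0$ and with negative
current. By Lemma \ref{Lsign} ii), $\gS_3$ contains a neighbourhood of $0$.
\end{proof}

\end{document}
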